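\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\hC}{\widehat{\mathbb C}}

\begin{document}

\title[Canonical Thurston Obstructions: A Short Proof]
{A Short Proof of the Existence of Canonical Thurston Obstructions for Sub-Hyperbolic Semi-Rational Branched Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Jiang that a sub-hyperbolic
semi-rational branched covering either is CLH-equivalent to a rational map or has a
canonical Thurston obstruction. The characterization of sub-hyperbolic rational maps
is not assumed, and its existence part is proved along the way.
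\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an orientation-preserving branched covering of the Riemann sphere $\hC$, of
degree $d\ge 2$. Its post-critical set $P_f$ is the closure of the union of the forward
orbits of its critical values. We write $P_f'$ for the set of accumulation points of
$P_f$. The next two notions come from~\cite{CJ}.

\begin{definition}
The map $f$ is \emph{sub-hyperbolic semi-rational} if $P_f$ is infinite, $P_f'$ is
finite, $f$ is holomorphic near $P_f'$, and every cycle in $P_f'$ is attracting or
super-attracting.
\end{definition}

\begin{definition}\label{CLH}
Two such maps $f$ and $g$ are \emph{CLH-equivalent} if $\phi\circ f=g\circ\varphi$ for
some homeomorphisms $\phi,\varphi$ of $\hC$ which are isotopic rel $P_f$, and which are
equal and holomorphic near $P_f'$.
\end{definition}

When $P_f$ is finite and the orbifold of $f$ is hyperbolic, Thurston showed that $f$ is
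combinatorially equivalent to a rational map exactly when it has no Thurston obstruction
(see \cite{DH}, and \S2 for the definition). The proof iterates a pull-back map on a
Teichm\"uller space. Pilgrim found that this iteration singles out one obstruction.

\begin{known}[\cite{Pi}]\label{Pilgrim}
Suppose $P_f$ is finite and the orbifold of $f$ is hyperbolic. Consider the
non-peripheral curves whose lengths tend to $0$ under the iteration. If there are none,
$f$ is combinatorially equivalent to a rational map. Otherwise they form a Thurston
obstruction.
\end{known}

Thurston's criterion was extended to the sub-hyperbolic case by Cui, Jiang and Sullivan,
with later proofs by Cui and Tan and by Zhang and Jiang.

\begin{known}[\cite{CJS,CT,ZJ}]\label{char}
A sub-hyperbolic semi-rational branched covering is CLH-equivalent to a rational map
exactly when it has no Thurston obstruction.
\end{known}

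Chen and Jiang~\cite{ChJ} then extended Theorem~\ref{Pilgrim}. We recall their setting.
From now on $f$ is sub-hyperbolic semi-rational, and $P_f'=\{a_i\}$. Fix open disks
$D_i\ni a_i$ with analytic boundaries, and open annuli $A_i$ attached to them from the
outside (the \emph{shielding rings} of~\cite{ZJ}), such that
\begin{itemize}
\item[(i)] the open disks $W_i=\overline{D_i}\cup A_i$ have disjoint closures;
\item[(ii)] $\overline{A_i}$ does not meet $P_f$;
\item[(iii)] $f$ maps each $W_i$ holomorphically into some $D_j$.
\end{itemize}
Let $D$, $A$, $W$ be the unions of the $D_i$, $A_i$, $W_i$, and put
$$
P_1=P_f\setminus D,\qquad Q=P_1\cup\overline D,\qquad S=\hC\setminus Q .
$$
Then $P_1$ is finite and $f(Q)\subset Q$. We keep the conventions of~\cite{ZJ,ChJ} that
$0,1,\infty\in P_1$ and that $f$ is quasiregular. Thus $f$ induces a pull-back map
$\sigma_f$ on the Teichm\"uller space $T_f$ of $S$ (see \S4). For $x\in T_f$ and a
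non-peripheral curve $\gamma$ in $S$, let $l(\gamma,x)$ be the length of the geodesic
homotopic to $\gamma$ in the hyperbolic metric determined by $x$.

Our purpose is to give a short proof of their theorem.

\begin{theorem}[Main Theorem of \cite{ChJ}]\label{main}
Let $f$ be a sub-hyperbolic semi-rational branched covering. Let $\Gamma_c$ consist of the
homotopy classes of non-peripheral curves $\gamma$ in $\hC\setminus Q$ with
$l(\gamma,\sigma_f^n(x_0))\to0$ for every $x_0\in T_f$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma_c$ is empty, and $f$ is CLH-equivalent to a sub-hyperbolic rational
map.
\item[(b)] $\Gamma_c$ is non-empty and is a Thurston obstruction, and $f$ is not
CLH-equivalent to any rational map.
\end{itemize}
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know is that of~\cite{ChJ}, which
follows Pilgrim's plan. It looks for a gap in the length spectrum in order to get a stable
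multi-curve, splits this multi-curve according to depth, and shows that certain lengths
are almost monotone. It also relies on~\cite{ZJ}, both for comparisons between $S$ and
auxiliary punctured spheres and for the convergence of the iteration when lengths are
bounded below. Selinger~\cite{Se} simplified the proof of Theorem~\ref{Pilgrim} by
extending the pull-back map to the augmented Teichm\"uller space. That argument uses the
compactified moduli space of a finitely punctured sphere, whereas $T_f$ is
infinite-dimensional.

The proof below needs no gap, no depth, no auxiliary punctured spheres and no boundary of
$T_f$. It quotes only classical facts on matrices, hyperbolic surfaces and quasiconformal
maps, stated in \S3 and \S4. There are three simplifications.

First, we use the curves shorter than one fixed threshold, whether or not they form a
stable multi-curve. If their matrix always has spectral radius less than $1$, all lengths
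are bounded below. If it has spectral radius at least $1$ at a single time, the curves
responsible already belong to $\Gamma_c$. Second, one length--area estimate on $S$ itself
disposes of the preimages of the disks $D_i$. Third, the Reich--Strebel inequality shows
directly that the steps of the iteration decay geometrically, so the derivative of
$\sigma_f$ is never needed.

Several ideas are taken from earlier work. Cutting a cylinder at the preimages of the
marked set, and the use of a fixed power of the matrix, are from~\cite[\S\S7--8]{DH}.
Lemma~\ref{persist}, and the observation that only finitely many curves can stay short,
are essentially Pilgrim's~\cite{Pi}. Matrices of multi-curves that need not be stable
occur in~\cite{Mc,Pi,CT}. The idea that contraction comes from the mass of quadratic
differentials on the shielding rings is due to Zhang and Jiang~\cite{ZJ}, and
Lemma~\ref{mass} is a version of their estimate.

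Sections 2--4 contain definitions and standard facts. In \S5 and \S6 we bound moduli from
above and from below. In \S7 we relate bounded moduli to rational maps, and in \S8 we
deduce Theorem~\ref{main}.

\section{Thurston obstructions}

A simple closed curve in $S$ is \emph{non-peripheral} if at least two points of $Q$ lie on
each side of it. Curves parallel to some $\partial D_i$ are therefore included. The
letters $\gamma,\delta$ denote non-peripheral curves, taken up to homotopy in $S$. A
\emph{multi-curve} is a set, possibly empty, of such classes having pairwise disjoint
representatives. Since $S$ has finite topological type, there is a number $p$ such that
every multi-curve has at most $p$ elements.

The set $f^{-1}(S)$ is contained in $S$, and $f:f^{-1}(S)\to S$ is a covering. Put
$$
t_{\gamma\delta}=\sum_{\gamma'}\frac{1}{\deg(f:\gamma'\to\delta)},
$$
where $\gamma'$ runs over the components of $f^{-1}(\delta)$ homotopic to $\gamma$ in $S$.
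For any multi-curve $\Gamma$, let $A_\Gamma=(t_{\gamma\delta})_{\gamma,\delta\in\Gamma}$
and let $\lambda(\Gamma)$ be its spectral radius, with $\lambda(\emptyset)=0$.

\begin{definition}
A multi-curve $\Gamma$ is \emph{$f$-stable} if $\delta\in\Gamma$ and $t_{\gamma\delta}>0$
imply $\gamma\in\Gamma$. It is a \emph{Thurston obstruction} if it is $f$-stable and
$\lambda(\Gamma)\ge1$.
\end{definition}

\section{Non-negative matrices}

We use the maximum norm on vectors and the corresponding operator norm. Inequalities
between vectors are meant coordinatewise. A non-empty multi-curve $\Gamma$ is
\emph{irreducible} if, for all $\gamma,\delta\in\Gamma$, some power of $A_\Gamma$ has a
positive $(\gamma,\delta)$-entry. The Perron--Frobenius theory~\cite[Ch.~XIII]{Gan} gives
the following.

\begin{property}\label{PF}
If $\Gamma'\subset\Gamma$, then $\lambda(\Gamma')\le\lambda(\Gamma)$. Every non-empty
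$\Gamma$ contains an irreducible $\Gamma'$ for which equality holds. If $\Gamma$ is
irreducible, $A_\Gamma$ has a positive eigenvector with eigenvalue $\lambda(\Gamma)$.
\end{property}

Each $t_{\gamma\delta}$ is a sum of at most $d$ terms from $\{1,1/2,\dots,1/d\}$. Hence
$\|A_\Gamma\|\le pd$, and only finitely many matrices $A_\Gamma$ occur. Since
$A_\Gamma^k\to0$ when $\lambda(\Gamma)<1$, we obtain:

\begin{property}\label{half}
There is a $k\ge1$ such that $\|A_\Gamma^k\|\le1/2$ for every multi-curve $\Gamma$ with
$\lambda(\Gamma)<1$.
\end{property}

\section{Teichm\"uller space and short geodesics}

Hyperbolic metrics have curvature $-1$, and the cylinder
$(\mathbb R/\mathbb Z)\times(0,H)$ has modulus $H$. The following facts hold on every
hyperbolic Riemann surface.
\begin{itemize}
\item[(H1)] Disjoint annuli homotopic to a simple closed geodesic of length $l$ have total
modulus at most $\pi/l$.
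\item[(H2)] A $K$-quasiconformal homeomorphism changes the length of the closed geodesic
in a homotopy class by a factor of at most $K$.
\item[(H3)] Disjoint simple closed geodesics of lengths $l_i$ have disjoint annular
neighborhoods, called collars, of moduli at least $\pi/l_i-1$.
\item[(H4)] Primitive closed geodesics shorter than a universal constant $\ell_0>0$ are
simple and pairwise disjoint.
\end{itemize}
The first two follow by lifting to the annular cover, whose modulus is $\pi/l$. For the
last two see~\cite[\S6]{DH} and~\cite[\S3.8]{Hu}. We also use homotopy lifting in the
following form.

\begin{property}\label{lift}
Let $h\circ F=G\circ\tilde h$, where $F,G$ are branched coverings and $h,\tilde h$ are
homeomorphisms of $\hC$. If a closed set $E$ contains the critical values of $F$, every
isotopy of $h$ rel $E$ lifts to an isotopy of $\tilde h$ rel $F^{-1}(E)$ preserving the
equation. If $F,G$ are rational and $h$ is $K$-quasiconformal, then so is $\tilde h$.
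\end{property}

For a Beltrami coefficient $\mu$ on $\hC$ vanishing on $Q$, let $\phi^\mu$ be the
quasiconformal homeomorphism with coefficient $\mu$ that fixes $0,1,\infty$. The space
$T_f$ consists of the classes $[\mu]$, where $[\mu]=[\nu]$ if $\phi^\mu$ and $\phi^\nu$
are isotopic rel $Q$. The distance $d_T([\mu],[\nu])$ is $\frac12\log\kappa$, where
$\kappa$ is the least maximal dilatation of a map isotopic to
$\phi^\nu\circ(\phi^\mu)^{-1}$ rel $\phi^\mu(Q)$. This is the usual Teichm\"uller space of
the bordered surface $S$, and it is complete (see~\cite{EM,Ga,GL}). By
Property~\ref{lift}, the map $\sigma_f[\mu]=[f^*\mu]$ is well defined and does not
increase $d_T$.

We need one classical inequality. See~\cite{RS} for the disk, and \cite[Ch.~6]{Ga} or
\cite[Ch.~4]{GL} for general surfaces.

\begin{known}[Reich--Strebel]\label{RS}
Let $h$ be a quasiconformal homeomorphism defined on a hyperbolic Riemann surface $R$,
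with Beltrami coefficient $\nu$. Let $\kappa$ be the least maximal dilatation in its
Teichm\"uller class. Then
$$
\kappa\le\sup_q\int_R\frac{\bigl|1+\nu q/|q|\bigr|^2}{1-|\nu|^2}\,|q|
\le\sup_q\int_R\frac{1+|\nu|}{1-|\nu|}\,|q|,
$$
where $q$ runs over the holomorphic quadratic differentials on $R$ with $\int_R|q|=1$.
\end{known}

For the rest of the paper fix $x_0=[\mu_0]\in T_f$, and put
$$
\mu_{n+1}=f^*\mu_n,\qquad x_n=[\mu_n],\qquad \phi_n=\phi^{\mu_n},\qquad R_n=\phi_n(S).
$$
We identify curves in $S$ with their images in $R_n$. By (iii), $\phi_n$ is conformal on
$W$ for $n\ge1$. The maps $g_n=\phi_n\circ f\circ\phi_{n+1}^{-1}$ are rational, and
$$
g_n:R_{n+1}'=\phi_{n+1}(f^{-1}(S))\longrightarrow R_n
$$
is a covering, with $R'_{n+1}\subset R_{n+1}$. It is a local isometry when each component
of $R'_{n+1}$ carries its own hyperbolic metric. The maps
$\psi_n=\phi_{n+1}\circ\phi_n^{-1}$ satisfy
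\begin{equation}\label{comm}
\psi_n\circ g_n=g_{n+1}\circ\psi_{n+1}.
\end{equation}
So they are all $K$-quasiconformal, with $K$ independent of $n$.

In place of lengths we use the \emph{moduli}
$$
m_n(\gamma)=\frac{\pi}{l(\gamma,x_n)},\qquad\text{and we put}\qquad
\Gamma_n(L)=\{\gamma\mid m_n(\gamma)>L\}.
$$
By (H4), $\Gamma_n(L)$ is a multi-curve whenever $L\ge L_0=\pi/\ell_0$. In particular,
$M_n=\sup_\gamma m_n(\gamma)$ is finite. By (H2),
\begin{equation}\label{step}
m_{n+1}(\gamma)\le K\,m_n(\gamma).
\end{equation}

\begin{lemma}\label{stable}
The curves with $\liminf_n m_n(\gamma)>L_0$ form a multi-curve. Moreover,
$\Gamma_c=\{\gamma\mid m_n(\gamma)\to\infty\}$, and this is an $f$-stable multi-curve.
\end{lemma}

\begin{proof}
Any finitely many curves with $\liminf_n m_n(\gamma)>L_0$ lie in a common
$\Gamma_n(L_0)$. This gives the first assertion. If $\hat\phi_n$ are the maps obtained
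from another initial point, the maps $\hat\phi_n\circ\phi_n^{-1}$ are uniformly
quasiconformal by Property~\ref{lift}. So, by (H2), the condition $m_n(\gamma)\to\infty$
does not depend on $x_0$. Finally, if $t_{\gamma\delta}>0$, the geodesic $\delta$ of $R_n$
has a preimage homotopic to $\gamma$ whose length in $R'_{n+1}$ is at most
$d\,l(\delta,x_n)$. By the Schwarz lemma $m_{n+1}(\gamma)\ge m_n(\delta)/d$, so $\Gamma_c$
is $f$-stable.
\end{proof}

\section{Upper bound for the moduli}

\begin{lemma}\label{cut}
For every $L\ge L_0$ there is a constant $C(L)$ such that, for all $n\ge1$ and all
$\gamma$,
$$
m_{n+1}(\gamma)\le\sum_{\delta\in\Gamma_n(L)}t_{\gamma\delta}\,m_n(\delta)+C(L).
$$
\end{lemma}

\begin{proof}
Identify the collar of $\gamma$ in $R_{n+1}$ with $(\mathbb R/\mathbb Z)\times(0,H)$,
where $H\ge m_{n+1}(\gamma)-1$. The height function extends continuously to $\hC$, with
the values $0$ and $H$ on the two complementary components. Let $I\subset[0,H]$ be the set
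of heights of the points of $\phi_{n+1}(f^{-1}(Q))$. The compact set $f^{-1}(Q)$ has a
finite number $N$ of components, so $I$ is a union of at most $N$ closed intervals or
points.

We first bound the length $|I|$. On the neighborhood $U=f^{-1}(W)$ of
$f^{-1}(\overline D)$ we have $\mu_{n+1}=\mu_2$, because $\mu_n=\mu_1=0$ on $W$. So
$\phi_2\circ\phi_{n+1}^{-1}$ is conformal on $\phi_{n+1}(U)$. Let $\rho$ be the pull-back
of the spherical metric by this conformal map, extended by zero outside $\phi_{n+1}(U)$.
Its area is at most $4\pi$. Choose $r>0$ smaller than the spherical distance from
$\phi_2(f^{-1}(\overline D))$ to the complement of $\phi_2(U)$, and so small that every
non-peripheral curve in $R_2$ has spherical diameter at least $r$. The latter is possible
because a small disk contains no $\phi_2(D_i)$ and at most one point of $\phi_2(P_1)$.
The number $r$ depends on neither $n$ nor $\gamma$.

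Since $f^{-1}(P_1)$ is finite, for all but finitely many $y\in I$ the circle at height $y$
meets $\phi_{n+1}(f^{-1}(\overline D))$. This circle is non-peripheral, so its
$\rho$-length is at least $r$, whether or not it leaves $\phi_{n+1}(U)$. The
Cauchy--Schwarz inequality gives
$$
r^2|I|\le\int_I\Big(\int_0^1\rho\,dx\Big)^2dy\le\int_I\int_0^1\rho^2\,dx\,dy\le4\pi .
$$

The set $(0,H)\setminus I$ consists of at most $N+1$ intervals. Discard those of length at
most $L$. The others define disjoint annuli in $R'_{n+1}$, each of modulus greater than
$L$, whose total modulus is at least
$$
m_{n+1}(\gamma)-C(L),\qquad C(L)=1+4\pi/r^2+(N+1)L .
$$
Each of these annuli has at least two points of $\phi_{n+1}(Q)$ on either side, so it is
homotopic in $R'_{n+1}$ to a simple closed geodesic $\gamma'$ of $R'_{n+1}$. By (H1), the
length $l'$ of $\gamma'$ is less than $\pi/L\le\ell_0$. By (H4), $g_n$ maps $\gamma'$ with
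some degree $e$ onto a simple closed geodesic $\delta$ of $R_n$, of length $l'/e$. Thus
$\delta\in\Gamma_n(L)$, and $\gamma'$ is a component of $g_n^{-1}(\delta)$ homotopic to
$\gamma$ in $R_{n+1}$. By (H1) again, the annuli belonging to one $\gamma'$ have total
modulus at most $\pi/l'=m_n(\delta)/e$. Summing over $\gamma'$ proves the lemma.
\end{proof}

\begin{proposition}\label{upper}
Let $B\ge L_0$. If $\lambda(\Gamma_n(B))<1$ for all $n$, then $\{M_n\}$ is bounded.
\end{proposition}

\begin{proof}
Take $k$ from Property~\ref{half} and put $L=K^kB$. Fix $n\ge1$ and let
$\Gamma=\Gamma_n(B)$. By~(\ref{step}),
$$
\Gamma_{n+j}(L)\subset\Gamma\qquad(0\le j\le k).
$$
So, by Lemma~\ref{cut}, the vectors ${\bf v}_j=(m_{n+j}(\gamma))_{\gamma\in\Gamma}$ satisfy
$$
{\bf v}_{j+1}\le A_\Gamma{\bf v}_j+C(L)(1,\dots,1)\qquad(0\le j<k).
$$
Hence $\|{\bf v}_k\|\le\frac12\|{\bf v}_0\|+C'$, where $C'=C(L)\sum_{j=0}^{k-1}(pd)^j$.
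Curves outside $\Gamma$ have $m_{n+k}(\gamma)\le L$. Therefore
$M_{n+k}\le\frac12M_n+C'+L$ for every $n\ge1$, and $\{M_n\}$ is bounded.
\end{proof}

\section{Lower bound for the moduli}

\begin{lemma}\label{persist}
Let $\Gamma$ be a multi-curve and ${\bf v}=(v_\gamma)$ a positive vector with
$A_\Gamma{\bf v}\ge{\bf v}$. If $m_n(\gamma)\ge v_\gamma+1$ for all $\gamma\in\Gamma$, then
$m_j(\gamma)\ge v_\gamma$ for all $\gamma\in\Gamma$ and all $j\ge n$.
\end{lemma}

\begin{proof}
Say that $R_j$ \emph{carries} ${\bf v}$ if it contains finitely many disjoint annuli such
that, for each $\gamma\in\Gamma$, those homotopic to $\gamma$ have total modulus at least
$v_\gamma$. By (H3), $R_n$ carries ${\bf v}$. The preimages under $g_j$ of disjoint annuli
in $R_j$ are disjoint annuli in $R_{j+1}$, and passing to a cover of degree $e$ divides
the modulus by $e$. So if $R_j$ carries ${\bf v}$, then $R_{j+1}$ carries
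$A_\Gamma{\bf v}$, and hence ${\bf v}$. The lemma follows by induction and (H1).
\end{proof}

\begin{proposition}\label{lower}
There is a $B\ge L_0$ such that, for every $n$, every irreducible
$\Gamma\subset\Gamma_n(B)$ with $\lambda(\Gamma)\ge1$ is contained in $\Gamma_c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{stable}, the number $\liminf_j m_j(\gamma)$ is finite for each
$\gamma\notin\Gamma_c$, and it exceeds $L_0$ for at most $p$ curves. So we can choose
$B>L_0+1$ such that
\begin{equation}\label{choice}
\liminf_{j\to\infty}m_j(\gamma)<B-1\qquad\text{for all }\gamma\notin\Gamma_c .
\end{equation}
Let $\Gamma$ be as in the statement. Take a positive eigenvector ${\bf v}$ of $A_\Gamma$
for $\lambda(\Gamma)$, scaled so that its largest coordinate is $v_\delta=B-1$.
Lemma~\ref{persist} gives $m_j(\delta)\ge B-1$ for all $j\ge n$. By~(\ref{choice}),
$\delta\in\Gamma_c$. Since $\Gamma$ is irreducible and $\Gamma_c$ is $f$-stable, it
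follows that $\Gamma\subset\Gamma_c$.
\end{proof}

\section{Bounded geometry and rational maps}

\begin{lemma}\label{mass}
If $\{M_n\}$ is bounded, there is an $\epsilon\in(0,1)$ such that
$$
\int_{\phi_n(A)}|q|\ge\epsilon
$$
for all $n\ge1$ and all holomorphic quadratic differentials $q$ on $R_n$ with
$\int_{R_n}|q|=1$.
\end{lemma}

\begin{proof}
Suppose not. Then there are indices $n_j\ge1$ and differentials $q_j$ of norm $1$ on
$R_{n_j}$ whose mass on $\phi_{n_j}(A)$ tends to $0$. We change coordinates by M\"obius
maps, replacing $\phi_{n_j}$ by a map $u_j$ with
$$
u_j(a_1)=\infty,\qquad u_j(\infty)=0,\qquad (1/u_j)'(a_1)=1 .
$$
The functions $1/u_j$ are normalized univalent functions on $W_1$. By Koebe's theorems
they lie in a compact family of univalent functions, and the sets $u_j(\hC\setminus D_1)$
lie in a fixed disk $\Delta\subset\mathbb C$. After passing to a subsequence, $u_j$
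converges to a map $u$, locally uniformly on $W$ and pointwise on $P_1$. The limit is
univalent on $W_1$, and it is univalent or constant on each of the other $W_i$.

We claim that $u$ is injective on $Q$. Suppose $u(b)=u(b')=w$ for distinct $b,b'\in Q$. If
$u$ is univalent on $W_i$, then $u_j(W_i)$ contains a fixed neighborhood of
$u(\overline{D_i})$ for large $j$. So $u(\overline{D_i})$ is disjoint from
$u(Q\setminus\overline{D_i})$, and it cannot contain $w$. Apart from these disks, $u(Q)$
is finite. Hence $w\ne\infty$, and some disk $|z-w|\le s$ meets $u(Q)$ only at $w$. For
any $s'\in(0,s)$ and large $j$, the annulus $s'<|z-w|<s$ lies in $u_j(S)$ and separates
$u_j(b),u_j(b')$ from $u_j(D_1)$. Its modulus is arbitrarily large when $s'$ is small. By
(H1) this contradicts the boundedness of $\{M_n\}$, and the claim follows. In particular,
$u$ is univalent on every $W_i$.

Being integrable, $q_j$ has at most simple poles at the points of $u_j(P_1)$. Thus
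$$
q_j=\frac{F_j(z)}{\Pi_j(z)}\,dz^2,\qquad \Pi_j(z)=\prod_{b\in P_1}\big(z-u_j(b)\big),
$$
with $F_j$ holomorphic on $u_j(\hC\setminus\overline D)$. The $\Pi_j$ are uniformly
bounded on $\Delta$, so $\int_{u_j(A)}|F_j|\to0$. Let $c_i$ be a core curve of $A_i$, and
let $Y\supset P_1$ be the region bounded by all the $c_i$. Since $u$ is univalent on
$A_i$, the distance from $u_j(c_i)$ to the complement of $u_j(A_i)$ is bounded below. By
the mean value inequality, $F_j\to0$ uniformly on the curves $u_j(c_i)$. By the maximum
principle, $\sup_{u_j(Y)}|F_j|\to0$. The zeros of $\Pi_j$ have distinct limits, so
$\int_\Delta1/|\Pi_j|$ is bounded. Hence the mass of $q_j$ on $u_j(Y)$ tends to $0$. Since
$S\subset Y\cup A$, the norm of $q_j$ tends to $0$, a contradiction.
\end{proof}

\begin{proposition}\label{realize}
If $\{M_n\}$ is bounded, then $f$ is CLH-equivalent to a sub-hyperbolic rational map.
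\end{proposition}

\begin{proof}
Let $\kappa_n=\exp(2d_T(x_n,x_{n+1}))$, and let $h$ be a $\kappa_n$-quasiconformal map
isotopic to $\psi_n$ rel $\phi_n(Q)$. By~(\ref{comm}) and Property~\ref{lift}, there is a
$\kappa_n$-quasiconformal map $\tilde h$, isotopic to $\psi_{n+1}$ rel $\phi_{n+1}(Q)$,
with $h\circ g_n=g_{n+1}\circ\tilde h$. On $\phi_n(D)$ the map $h$ equals $\psi_n$ and is
conformal. Since $f(A)\subset D$, the map $\tilde h$ is conformal on $\phi_{n+1}(A)$.
Theorem~\ref{RS}, applied to $\tilde h$ on $R_{n+1}$, and Lemma~\ref{mass} give
$\kappa_{n+1}\le\epsilon+(1-\epsilon)\kappa_n$. That is,
$$
\kappa_{n+1}-1\le(1-\epsilon)(\kappa_n-1).
$$
So $\sum_nd_T(x_n,x_{n+1})<\infty$, and $x_n$ converges to a fixed point $[\mu]$ of
$\sigma_f$.

The maps $\phi=\phi^\mu$ and $\varphi=\phi^{f^*\mu}$ are isotopic rel $Q$, so they agree
on $D$, where they are holomorphic. They give a CLH-equivalence between $f$ and the
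rational map $g=\phi\circ f\circ\varphi^{-1}$. Since $\phi$ conjugates $f|Q$ to
$g|\phi(Q)$, holomorphically on $D$, every infinite critical orbit of $g$ converges to an
attracting or super-attracting cycle. Thus $g$ is sub-hyperbolic.
\end{proof}

\begin{proposition}\label{converse}
If $f$ is CLH-equivalent to a rational map $g$, then $\Gamma_c=\emptyset$.
\end{proposition}

\begin{proof}
Let $\phi,\varphi$ be as in Definition~\ref{CLH}. The map $\phi$ is conformal on a
neighborhood of $P_f'$, outside which $P_f$ is finite. Smoothing it away from $P_f'$, we
get a quasiconformal map $h_0$ isotopic to $\phi$ rel $P_f$. If $h_n$ is isotopic to
$\phi$ rel $P_f$, Property~\ref{lift} gives a map $h_{n+1}$ with
$h_n\circ f=g\circ h_{n+1}$ which is isotopic to $\varphi$, hence to $\phi$, rel $P_f$.
Then
$$
(h_n\circ\phi_n^{-1})\circ g_n=g\circ(h_{n+1}\circ\phi_{n+1}^{-1}),
$$
so all the maps $h_n\circ\phi_n^{-1}$ are $K'$-quasiconformal for one $K'$.

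Each $D_i$ contains infinitely many points of $P_f$, so any non-peripheral $\gamma$ has at
least two points of $P_f$ on each side. Thus $\phi(\gamma)$ is homotopic to a simple
closed geodesic of $\hC\setminus\phi(P_f)$, of some length $l>0$. The map
$h_n\circ\phi_n^{-1}$ takes the collar of $\gamma$ in $R_n$ to an annulus homotopic to
this geodesic. By (H1) and (H3), $m_n(\gamma)-1\le K'\pi/l$ for all $n$. Hence
$\gamma\notin\Gamma_c$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Take $B$ from Proposition~\ref{lower}.

Suppose $\lambda(\Gamma_n(B))<1$ for all $n$. By Proposition~\ref{upper}, $\{M_n\}$ is
bounded. So $\Gamma_c$ is empty, and by Proposition~\ref{realize}, $f$ is CLH-equivalent
to a sub-hyperbolic rational map. This is case (a).

Otherwise, by Property~\ref{PF}, some $\Gamma_n(B)$ contains an irreducible $\Gamma$ with
$\lambda(\Gamma)\ge1$. By Proposition~\ref{lower}, $\Gamma\subset\Gamma_c$. By
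Lemma~\ref{stable}, $\Gamma_c$ is an $f$-stable multi-curve, and
$\lambda(\Gamma_c)\ge\lambda(\Gamma)\ge1$. So $\Gamma_c$ is a non-empty Thurston
obstruction. By Proposition~\ref{converse}, $f$ is not CLH-equivalent to a rational map.
This is case (b). \qed

\begin{remark}
The same argument bounds the lengths of all curves outside $\Gamma_c$ uniformly from below
along the orbit, as in~\cite{Pi}. Indeed, $\lambda(\Gamma_n(B)\setminus\Gamma_c)<1$ for all
$n$ by Property~\ref{PF} and Proposition~\ref{lower}, and $t_{\gamma\delta}=0$ when
$\gamma\notin\Gamma_c$ and $\delta\in\Gamma_c$. So the proof of Proposition~\ref{upper}
applies with $\Gamma=\Gamma_n(B)\setminus\Gamma_c$ and with
$\sup_{\gamma\notin\Gamma_c}m_n(\gamma)$ in place of $M_n$.
\end{remark}

\end{document}
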